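\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\NN}{\mathscr N}
\newcommand{\FF}{\mathscr F}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\begin{center}
{\large\bf Exact deviation probabilities for level sets of\\[3pt]
branching Brownian motion and Gaussian free fields}
\end{center}
\begin{center}
Claude\\
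Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\slshape\bfseries Summary.} We give an asymptotic equivalent for the probability that a level set of branching Brownian motion is unusually large. One formula covers both moderate and large deviations. The same formula holds for the two-dimensional discrete Gaussian free field, with an explicit constant; this answers a question of Chen and Ma. We also find the exact order of the correction to the rate function of the $N$-BBM, which proves a conjecture of Derrida and Shi. The proofs rest on a martingale inequality and on splitting a Brownian bridge at its maximum.
\end{quote}

\section{Introduction}

In branching Brownian motion (BBM), particles move as independent standard Brownian motions on $\R$ and split in two at rate $1$. We start with one particle at $0$. Write $X_u(t)$ for the positions at time $t$, and $\NN(t,h)$ for the number of them in $[h,\infty)$. With $B$ a standard Brownian motion,
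$$
m(t,h):=\E\,\NN(t,h)=\ee^t\,\p(B_t\ge h).
$$
For $0<\theta<\sqrt2$, the ratio $\NN(t,\theta t)/m(t,\theta t)$ converges to the limit $W(\theta)$ of the martingale $W_t(\theta):=\sum_u\ee^{\theta X_u(t)-(1+\theta^2/2)t}$ (Biggins \cite{Big}; Glenz, Kistler and Schmidt \cite{GKS}). By Liu \cite{Liu}, the limit
$$
C_{\rm BBM}(\theta):=\lim_{y\to\infty}y^{2/\theta^2}\,\p(W(\theta)>y)
$$
exists in $(0,\infty)$.

A\"{\i}d\'ekon, Hu and Shi \cite{AHS} proved that for $x>0$ and $(1-\frac{x^2}2)^+<a<1$,
\begin{equation}\label{AHS}
\p(\NN(t,xt)\ge \ee^{at})=\ee^{-I(a,x)t+o(t)},\qquad I(a,x):=\frac{x^2}{2(1-a)}-1,
\end{equation}
together with the analogous statement for the two-dimensional discrete Gaussian free field (GFF). For fixed $(a,x)$ in the same open region, Chen and Ma \cite{CM} replaced \eqref{AHS} by an equivalent. They left the case of the GFF open.

We let the level and the number of particles vary freely. Call a sequence of triples $(t,h,n)$ of positive real numbers \emph{admissible} if $t\to\infty$ and
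\begin{equation}\label{adm}
\frac ht\to x\in(0,\infty),\quad \frac{\log n}t\to a\in[0,1),\quad (a,x)\ne(0,\sqrt2),\quad \frac n{1+m(t,h)}\to\infty .
\end{equation}
No speed is required in the last condition. Set
$$
\theta:=\frac{2(t-\log n)}h,\qquad \kappa:=\frac2{\theta^2}.
$$
Since \eqref{adm} forces $a\ge 1-\frac{x^2}2$, these converge to $\theta_0:=\frac{2(1-a)}x\in(0,\sqrt2)$ and $\kappa_0:=2/\theta_0^2>1$. Define
$$
F(t,h,n):=\frac1{\sqrt{4\pi(t-\log n)}}\Big(\frac{\kappa-1}{4\pi\log n}\Big)^{(\kappa-1)/2}\exp\Big(t-\frac{h^2}{2(t-\log n)}\Big).
$$

\begin{theorem}\label{t:bbm}
Along any admissible sequence,
$$
\p(\NN(t,h)\ge n)\sim C_{\rm BBM}(\theta_0)\,F(t,h,n).
$$
\end{theorem}

For $h=xt$ and $n=\ee^{at}$ as in \eqref{AHS}, this is the result of \cite{CM}. What is new for BBM is that the formula holds up to the two lower edges of the region. For example, if $x<\sqrt2$, $y\to\infty$ and $\log y=o(\sqrt t)$, it gives
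\begin{equation}\label{moderate}
\p\big(\NN(t,xt)\ge y\,m(t,xt)\big)\sim C_{\rm BBM}(x)\,y^{-2/x^2}.
\end{equation}
If $x>\sqrt2$, it applies however slowly $n$ tends to infinity.

Theorem \ref{t:gff} below states that \emph{the same formula holds for the GFF} in a box of side $N$, with $t=2\log N$ and with a constant given in closed form. In particular, the factor $N^{o(1)}$ in the GFF theorem of \cite{AHS} is an explicit multiple of $(\log N)^{-\kappa_0/2}$, asymptotically.

For $a\ge1$, the decay is faster than exponential.

\begin{theorem}\label{t:edge}
Let $x>0$. As $t\to\infty$,
$$
-\log\p(\NN(t,xt)\ge\ee^{at})\sim
\begin{cases}\dfrac{x^2t^2}{4\log t}&\text{if }a=1,\\[8pt] \ee^{(a-1)t}&\text{if }a>1.\end{cases}
$$
\end{theorem}

The motivation for \eqref{AHS} came from the $N$-BBM, in which the leftmost particle is removed whenever the population reaches $N+1$. Let $X^{(N)}_{\max}(t)$ be its rightmost position. Derrida and Shi \cite{DS} showed that
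$$
\psi_N(x):=-\lim_{t\to\infty}\frac1t\log\p(X^{(N)}_{\max}(t)\ge xt)
$$
exists. Let $x>\sqrt2$. Without selection, the rate is $\psi(x):=\frac{x^2}2-1$. It follows from \cite{DS} and \cite{AHS} that $\psi_N(x)-\psi(x)\le N^{-\psi(x)+o(1)}$, and the matching lower bound is conjectured in \cite{DS}; see Theorem 1.2 of \cite{AHS} and the line after it. We prove the conjecture in a sharper form.

\begin{theorem}\label{t:N}
Let $x>\sqrt2$. There are constants $0<c<C<\infty$ such that for all large $N$,
$$
\frac{c}{(N\sqrt{\log N})^{\psi(x)}}\le\psi_N(x)-\psi(x)\le\frac{C}{(N\sqrt{\log N})^{\psi(x)}}.
$$
\end{theorem}

We do not treat the critical corner $(a,x)=(0,\sqrt2)$. For $a\ge1$ we obtain only the logarithmic equivalent above, and only for BBM. We do not identify a limiting constant in Theorem \ref{t:N}.

Two ideas in the proofs come from earlier work. We mark a point of the level set and split its path at a maximum, as Rhodes and Vargas \cite{RV} did for the tail of Gaussian multiplicative chaos. The maximum is measured relative to the tangent line used by Chen and Ma \cite{CM}. After marking, only moments of order less than $\kappa_0$ are needed, and these can be bounded without an exact tree structure.

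Section \ref{s:mom} contains the moment bounds, and Section \ref{s:BM} a Brownian estimate common to both models. Theorems \ref{t:bbm} and \ref{t:edge} are proved in Section \ref{s:bbm}. Section \ref{s:gff} treats the GFF, and Section \ref{s:N} the $N$-BBM. The positive constants $c$ and $C$ may change from line to line.

\section{An inequality for martingales}\label{s:mom}

Put $\overline m_\theta(t,z):=(1+t)^{-1/2}\,\ee^{(1+\theta^2/2)t-\theta z}$. Tilting the law of $B_t$ by $\ee^{\theta B_t}$ gives
\begin{equation}\label{gauss1}
m(t,z)\le C\,\overline m_\theta(t,z),\qquad t\ge0,\ z\in\R,
\end{equation}
uniformly for $\theta$ in compact subsets of $(0,\infty)$. If $t\to\infty$, and $z/t$ and $\theta$ both tend to some $\theta_0>0$, then for fixed $u$ and $y$,
\begin{equation}\label{gauss2}
m(t,z)\sim\frac{\overline m_\theta(t,z)}{\theta\sqrt{2\pi}}\,\ee^{-(z-\theta t)^2/(2t)},\qquad
\frac{m(t+u,z+y)}{m(t,z)}\to\ee^{(1+\theta_0^2/2)u-\theta_0y}.
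\end{equation}
The aim of this section is to extend \eqref{gauss1} to $L^p$ norms, keeping the factor $(1+t)^{-1/2}$.

\begin{proposition}\label{p:mart}
Let $p>1$, $K\ge1$ and $J\ge1$. Let $(W_j)$ and $(M_j)$, $0\le j\le J$, be martingales in $L^p$ for a filtration $(\FF_j)$, with $W_j\ge0$ and $W_0=1$. Assume that for $1\le j\le J$,
$$
W_j-W_{j-1}=\sum_{i\in I_j}d_i,\qquad M_j-M_{j-1}=\sum_{i\in I_j}d_i',\qquad W_j+W_{j-1}=\sum_{i\in I_j}w_i,
$$
where $I_j$ is a finite $\FF_{j-1}$-measurable set, and that
$$
|d_i|\le w_i,\qquad |d_i'|\le K(1+J-j)^{-1/2}w_i,\qquad \E\sum_{i\in I_j}w_i^p\le K\ee^{-j/K}.
$$
Assume also that, given $\FF_{j-1}$, the pairs $(d_i,d_i')$ are centred, and $I_j$ splits into four classes within each of which they are independent. Then, with constants depending only on $p$ and $K$,
$$
\|W_J\|_p\le C,\qquad \|M_J-M_j\|_p\le CJ^{-1/2}\ee^{-cj},\quad 0\le j\le J.
$$
\end{proposition}

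\begin{proof}
Let $\beta:=1$ if $p\le2$, and $\beta:=\frac p{2(p-1)}$ otherwise. Then $(\sum w_i^2)^{1/2}\le(\sum w_i)^{1-\beta}(\sum w_i^p)^{\beta/p}$. By H\"older's inequality,
$$
A_j:=\Big\|\Big(\sum_{i\in I_j}w_i^2\Big)^{1/2}\Big\|_p\le C\,\|W_J\|_p^{1-\beta}\,\ee^{-cj}.
$$
Apply the Marcinkiewicz--Zygmund inequality to each class, conditionally on $\FF_{j-1}$. Since $j(1+J-j)\ge J$, we get
$$
\|W_j-W_{j-1}\|_p\le CA_j,\qquad \|M_j-M_{j-1}\|_p\le C(j/J)^{1/2}A_j .
$$
Summing the first bound gives $\|W_J\|_p\le1+C\|W_J\|_p^{1-\beta}$, so $\|W_J\|_p\le C$. Now sum the second.
\end{proof}

In the next two lemmas, $p>1$, and $\theta$ ranges over a compact subset of $(0,\sqrt{2/p})$.

\begin{lemma}\label{l:bbm}
We have $\|\NN(t,z)\|_p\le C\,\overline m_\theta(t,z)$ for $t\ge0$ and $z\in\R$, and $\sup_t\|W_t(\theta)\|_p\le C$. If $t\to\infty$ and $z/t\to\theta_0\in(0,\sqrt2)$, then $\NN(t,z)/m(t,z)\to W(\theta_0)$ in probability.
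\end{lemma}

\begin{proof}
We may take $t>0$. Let $J:=\lceil t\rceil$, let $\FF_j$ be the history up to time $j\wedge t$, and let
$$
W_j:=W_{j\wedge t}(\theta),\qquad M_j:=\ee^{\theta z-(1+\theta^2/2)t}\,\E[\NN(t,z)\mid\FF_j].
$$
Split the increments, and the sum $W_j+W_{j-1}$, according to the ancestor $i$ at time $j-1$. The bound on $d'_i$ follows from \eqref{gauss1}, and
$$
\E\sum_iw_i^p\le C\,\E\sum_i\ee^{p\theta X_i(j-1)-p(1+\theta^2/2)(j-1)}=C\,\ee^{-(p-1)(1-p\theta^2/2)(j-1)}.
$$
So Proposition \ref{p:mart} applies. As $M_0\le CJ^{-1/2}$, both moment bounds follow.

The convergence is known, but it also follows from this argument. Take $\theta=z/t$ and $p$ close to $1$. By \eqref{gauss2},
$\|\NN(t,z)-\E[\NN(t,z)\mid\FF_j]\|_p\le C\ee^{-cj}m(t,z)$, while for fixed $j$ we have $\E[\NN(t,z)\mid\FF_j]/m(t,z)\to W_j(\theta_0)$ a.s.
\end{proof}

\begin{lemma}\label{l:gauss}
Let $K\ge1$ and $k\ge0$. Let $A\subset\Z^2$ have diameter at most $K\ee^{k/2}$, and let $(\Lambda_y)_{y\in A}$ be a centred Gaussian field with
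$$
\Cov(\Lambda_y,\Lambda_{y'})\le k-2\log(1+|y-y'|)+K .
$$
Then $\|\#\{y\in A:\Lambda_y\ge z\}\|_p\le C\,\overline m_\theta(k,z)$ for all $z$, where $C$ does not depend on $k$, $A$ or $\Lambda$.
\end{lemma}

\begin{proof}
We compare $\Lambda$ with the modified branching random walk of Bramson and Zeitouni \cite{BZ}. With $g_{l,v}$ independent standard Gaussian variables, let
$$
\Lambda^j_y:=\sqrt{\log4}\;\sum_{l=1}^j2^{l-J}\sum_{v\in y+[0,2^{J-l})^2\cap\Z^2}g_{l,v},\qquad 0\le j\le J.
$$
Then $\Var\,\Lambda^j_y=j\log4$, and
$$
\Cov(\Lambda^J_y,\Lambda^J_{y'})\ge\log4\sum_{l=0}^{J-1}(1-2^{-l}\|y-y'\|_1)^+\ge J\log4-2\log(1+|y-y'|)-C.
$$
Choose $J\ge1$ with $J\log4=k+O(1)$, so that $A$ lies in a square $S$ of $4^J$ points and the covariance of $\Lambda^J$ dominates that of $\Lambda$ entrywise. Put $\nu:=\#\{y\in S:\Lambda_y^J\ge z\}$.

Add independent centred Gaussian variables to the $\Lambda_y$ to make all variances equal to $J\log4$. By the conditional Jensen inequality, the $L^p$ norm of the new count is at least half that of the old one. If $f>0$ is smooth and increasing, the function $(\sum_yf(x_y))^p$ has nonnegative mixed second derivatives. Kahane's form of Slepian's lemma \cite{Kah} says that, for fixed variances, the Gaussian expectation of such a function increases with the covariances. Letting $f$ decrease to ${\bf 1}_{[z,\infty)}$, we see that the norm in the lemma is at most $2\|\nu\|_p$.

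Let $\FF_j:=\sigma(g_{l,v},\,l\le j)$, and
$$
W_j:=4^{-J-j\theta^2/2}\sum_{y\in S}\ee^{\theta\Lambda_y^j},\qquad M_j:=4^{-J(1+\theta^2/2)}\ee^{\theta z}\,\E[\nu\mid\FF_j].
$$
Split the sums over $y$ according to the $4^j$ dyadic subsquares of $S$ of side $2^{J-j}$. Subsquares whose indices have the same parities use disjoint sets of the $g_{j,v}$; this gives the four classes. The bounds on $d'_i$ and on $M_0$ follow from \eqref{gauss1}. By Minkowski's inequality, $\E\,w_i^p\le C4^{-jp+jp(p-1)\theta^2/2}$, so $\E\sum_i w_i^p\le C4^{-j(p-1)(1-p\theta^2/2)}$. We conclude by Proposition \ref{p:mart}.
\end{proof}

\section{An estimate for Brownian motion}\label{s:BM}

Let $(T,h,n)$ be admissible. Admissibility and $\theta_0$ are unchanged by bounded changes in $T$ and $\log n$. For $\Delta$ and $\log y$ bounded,
\begin{equation}\label{shift}
F(T+\Delta,h,yn)\sim\ee^{(1+\kappa_0)\Delta}\,y^{-\kappa_0}\,F(T,h,n).
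\end{equation}
Let $\mu:=\frac1\theta-\frac\theta2$ and $Q:=\frac1\theta+\frac\theta2$, with limits $\mu_0>0$ and $Q_0$. Note that $2\mu=\theta(\kappa-1)$.

For each term of the sequence, let $\{(r_i,\Lambda_i)\}$ be a finite point process on $[0,T]\times\R$, independent of $B$, and let
$$
\NN:=\#\{i:\ B_{T-r_i}+\Lambda_i\ge h\}.
$$
We make two assumptions.

\medskip
\noindent{\bf (H1)} There are $p>\max(1,\kappa_0-1)$ and $C$ such that for all integers $k\ge0$, all $z$, and all $\vartheta$ in a neighbourhood of $\theta_0$,
$$
\|\#\{i:\ k\le r_i<k+1,\ \Lambda_i\ge z\}\|_p\le C\,\overline m_\vartheta(k,z).
$$
{\bf (H2)} There is a locally finite random measure $\mathsf M$ on $\R$ with the following property. For all deterministic sequences $\rho$, $z$ with $\rho\to\infty$, $T-\rho\to\infty$ and $z/\rho\to\theta_0$, all $K>0$, and all continuous $\phi$,
$$
\frac{\#\{i:\ |r_i-\rho|\le K,\ \Lambda_i\ge z+\phi(r_i-\rho)\}}{m(\rho,z)}\to\int_{[-K,K]}\ee^{\theta_0(Q_0u-\phi(u))}\,\mathsf M(\dd u)\quad\text{in law.}
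$$
By comparison with $\phi\pm\varepsilon$, (H2) extends to uniformly convergent sequences of functions $\phi$.

Let $(\mathbf B_u)_{u\in\R}$ be a two-sided Brownian motion in $\R^3$, independent of $\mathsf M$, and let $\mathbf e$ be a unit vector. Put
$$
\mathsf R_u:=|\mathbf B_u+\mu_0u\,\mathbf e|,\qquad \mathsf I:=\int_\R\ee^{-\theta_0\mathsf R_u}\,\mathsf M(\dd u).
$$
The two halves of $\mathsf R$ are independent Brownian motions with drift $\mu_0$, conditioned to stay positive (Rogers and Pitman \cite{RP}).

\begin{proposition}\label{p:BM}
Under {\rm (H1)} and {\rm (H2)}, $\E[\mathsf I^{\kappa_0-1}]$ is finite, and
\begin{align}
\frac{\p(B_T\ge h,\ \NN\ge n)}{n\,\ee^{-T}F(T,h,n)}&\to\E[\mathsf I^{\kappa_0-1}],\label{BM1}\\
\frac{\E[\NN^{-1};\ B_T\ge h,\ \NN\ge n]}{\ee^{-T}F(T,h,n)}&\to\frac{\kappa_0-1}{\kappa_0}\,\E[\mathsf I^{\kappa_0-1}].\label{BM2}
\end{align}
\end{proposition}

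It suffices to prove \eqref{BM1}. Indeed,
$$
\frac n\NN\,{\bf 1}_{\{\NN\ge n\}}={\bf 1}_{\{\NN\ge n\}}-\int_1^\infty{\bf 1}_{\{\NN\ge yn\}}\frac{\dd y}{y^2},
$$
so \eqref{BM2} follows from \eqref{BM1} applied to $yn$, from \eqref{shift}, and from dominated convergence.

\subsection{Decomposition at the maximum}

Define
$$
r_*:=\frac{\log n}{\theta\mu},\quad s_*:=T-r_*,\quad d:=\frac{\log(\theta\sqrt{2\pi r_*})}\theta,\quad b:=\mu r_*+d,\quad b':=\mu s_*+d .
$$
From the definition of $\theta$,
\begin{equation}\label{ident}
h=\theta T+2\mu s_*,\qquad QT-h=b-b',\qquad \ee^{\theta b}=n\,\theta\sqrt{2\pi r_*}.
\end{equation}
Since $n\to\infty$, the numbers $r_*$, $d$ and $b$ tend to infinity. So does $b'$. To see this, note that
$$
\log\frac n{m(T,h)}=\frac hT\,\mu s_*+\frac12\log T+O(1)
$$
tends to infinity. If $s_*\ge0$, then $b'\ge d$. If $s_*<0$, the display shows that $s_*=O(\log T)$, and then it equals $\theta b'+O(1)$. It also follows that $s_*/T$ has a limit $\sigma\in[0,1]$.

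Let $U_r:=B_{T-r}-h+Qr$ for $0\le r\le T$. The point $i$ is counted in $\NN$ if and only if $\Lambda_i\ge Qr_i-U_{r_i}$. Write $B_T=h+w$. Given $w$, the process $U$ is a Brownian bridge from $w$ to $b-b'$. Let $b+v$ be its maximum and $\rho$ the time at which it is reached. Put
$$
R_u:=U_\rho-U_{\rho+u},\qquad \alpha:=b+v-w,\qquad\alpha':=b'+v,\qquad\bar\mu:=\frac{\alpha+\alpha'}T=\mu+\frac{2d+2v-w}T .
$$
Thus $R\ge0$ on $[-\rho,T-\rho]$, with end values $\alpha$ and $\alpha'$. By the reflection principle, $(w,v)$ has on $\{\alpha>0,\alpha'>0\}$ the density
\begin{equation}\label{density}
\frac{\ee^{-(h+w)^2/(2T)}}{\sqrt{2\pi T}}\;2\bar\mu\,\ee^{-2\alpha\alpha'/T}
=\Pi\cdot2\bar\mu\,\ee^{-T(\bar\mu-\mu)^2/2}\,\ee^{-\theta w-2\mu v}.
\end{equation}
The equality comes from expanding the exponent, with
\begin{equation}\label{Pi}
\Pi:=\frac1{\sqrt{2\pi T}}\exp\Big(-\frac{h^2+4\mu^2r_*s_*}{2T}-2\mu d\Big)
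=n\,\ee^{-T}F(T,h,n)\;\theta\sqrt{1+(\kappa-1)s_*/T}.
\end{equation}
For the second form of $\Pi$, use
$$
\frac{h^2+4\mu^2r_*s_*}{2T}=\frac h\theta-\log n,\qquad 2\pi\theta^2r_*=\frac{4\pi\log n}{\kappa-1},\qquad 2(T-\log n)=\theta^2(T+(\kappa-1)s_*).
$$

We need the classical description of a bridge split at its maximum (Williams \cite{Wil}; Pitman and Yor \cite{PY}). All Bessel processes below have dimension three and start at $0$.

\begin{fact}\label{f:W}
Given $(w,v)$, the paths $(R_{-u})_{0\le u\le\rho}$ and $(R_u)_{0\le u\le T-\rho}$ are distributed as two independent Bessel processes, stopped at their last passages at $\alpha$ and $\alpha'$, and conditioned to have total duration $T$. That is, $\rho$ has density $f_\alpha(r)f_{\alpha'}(T-r)/f_{\alpha+\alpha'}(T)$, where $f_\alpha(r):=\alpha(2\pi r^3)^{-1/2}\ee^{-\alpha^2/(2r)}$, and given $\rho$ the two paths are independent Bessel bridges.
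\end{fact}

A Bessel bridge of length $l$ ending at $y$ can be written as
\begin{equation}\label{bessel}
\Big|\mathbf B_u-\frac ul\,\mathbf B_l+\frac ul\,y\,\mathbf e\Big|,\qquad 0\le u\le l.
\end{equation}
Before conditioning, the two stopped processes in Fact \ref{f:W} can be put end to end, in either order, to form a Bessel process stopped at its last passage at $\alpha+\alpha'$. So, given $(w,v)$, each half of $R$ is distributed as an initial piece of \eqref{bessel} with $l=T$ and $y=\bar\mu T$. Consequently, all conditional moments of
\begin{equation}\label{Xi}
\Xi:=1\vee\sup_{-\rho\le u\le T-\rho}\frac{\big|R_u-\bar\mu|u|\big|}{(1+|u|)^{2/3}}
\end{equation}
are bounded, uniformly in $T$, $w$ and $v$.

It remains to integrate $q(w,v):=\p(\NN\ge n\mid w,v)$ against \eqref{density} over $w\ge0$.

\subsection{Domination}

For each integer $0\le k\le T$, let $\rho+u_k$ be the point of $[k,k+1]\cap[0,T]$ at which $U$ is largest. By (H1), Minkowski's inequality, \eqref{ident} and the bound $\frac{1+\rho}{1+k}\le2+|u_k|$,
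\begin{equation}\label{mink}
\E\big[(\NN/n)^p\mid B\big]^{1/p}\le C\,\ee^{\theta v}\Big(\frac{r_*}{1+\rho}\Big)^{1/2}\sum_k(2+|u_k|)^{1/2}\,\ee^{-\theta R_{u_k}} .
\end{equation}
The $k$-th term bounds the contribution of the points with $k\le r_i<k+1$.

Let $w\ge0$ and $v\le0$, so that $\bar\mu\le C$. Taking $u=-\rho$ in \eqref{Xi} gives $\alpha\le C\,\Xi\,(1+\rho)$. Since $\mu r_*\le b=\alpha+w+|v|$, we obtain
$$
\frac{r_*}{1+\rho}\le C(\Xi+w+|v|).
$$
If $w+2|v|\le\mu T/2$, then $\bar\mu\ge\mu/2$. In this case $R_u\ge\mu|u|/4$ for $|u|\ge C\,\Xi^3$, and the sum in \eqref{mink} is at most $C\,\Xi^{9/2}$. Otherwise, the sum is at most $CT^{3/2}\le C(w+|v|)^{3/2}$. By Markov's inequality,
$$
q(w,v)\le C(1+w+|v|)^{2p}\,\ee^{p\theta v},\qquad w\ge0,\ v\le0 .
$$
For $v>0$ we use $q\le1$. Now $p\theta_0>2\mu_0$, and $\bar\mu\,\ee^{-T(\bar\mu-\mu)^2/2}$ is bounded. Hence the product of $q/\Pi$ and the density \eqref{density} is dominated by a fixed integrable function on $\R_+\times\R$.

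\subsection{Convergence}

Fix $(w,v)$ and condition on it. Then $\alpha,\alpha'\to\infty$ and $T(\bar\mu-\mu)^2\to0$. By Fact \ref{f:W}, the density of $\rho$ is
$$
\frac{\alpha\alpha'\,T^{1/2}}{\bar\mu\sqrt{2\pi}\,[r(T-r)]^{3/2}}\exp\Big(-\frac{T(\bar\mu r-\alpha)^2}{2r(T-r)}\Big).
$$
Let $\tau^2:=\alpha\alpha'/(\bar\mu^2T)$, so that $\tau=o(\alpha\wedge\alpha')$. By Scheff\'e's lemma, $(\bar\mu\rho-\alpha)/\tau$ converges in law to a standard Gaussian variable $\mathsf g$. In particular, $\rho/r_*\to1$, and $\alpha/\rho$ and $\alpha'/(T-\rho)$ tend to $\mu_0$, in probability. By \eqref{bessel}, we have jointly $R\to\mathsf R$ in law, locally uniformly, with $\mathsf R$ independent of $\mathsf g$.

Let $z:=Q\rho-U_\rho$. Then $z-\theta\rho=\mu\rho-b-v=\bar\mu\rho-\alpha+O(d)$. Since $d=o(\sqrt{r_*})$ and $\tau^2/r_*\to\sigma$, we get $(z-\theta\rho)/\sqrt\rho\to\sqrt\sigma\,\mathsf g$. By \eqref{gauss2} and \eqref{ident},
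$$
\frac{m(\rho,z)}n\to\ee^{\theta_0v-\sigma\mathsf g^2/2}.
$$

By Skorokhod's theorem, we may take these convergences to be almost sure. The point $i$ is counted if and only if $\Lambda_i\ge z+Qu+R_u$, where $u=r_i-\rho$. So by (H2), the contribution to $\NN/n$ of the points with $|r_i-\rho|\le K$ converges in law to
$$
\ee^{\theta_0v-\sigma\mathsf g^2/2}\int_{[-K,K]}\ee^{-\theta_0\mathsf R_u}\,\mathsf M(\dd u).
$$
The other points are controlled by the terms of \eqref{mink} with $|u_k|\ge K-1$. Since $\Xi$ and $r_*/(1+\rho)$ are tight, their contribution tends to $0$ in probability as $K\to\infty$, uniformly for large $T$. Therefore $\NN/n\to\ee^{\theta_0v-\sigma\mathsf g^2/2}\,\mathsf I$ in law.

This gives the limit of $q(w,v)$ for all but countably many $v$. By dominated convergence,
\begin{align*}
\frac{\p(B_T\ge h,\ \NN\ge n)}\Pi&\to\int_0^\infty\!\!\int_\R2\mu_0\,\ee^{-\theta_0w-2\mu_0v}\,\p\big(\ee^{\theta_0v-\sigma\mathsf g^2/2}\,\mathsf I\ge1\big)\,\dd v\,\dd w\\
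&=\frac{\E[\mathsf I^{\kappa_0-1}]}{\theta_0\sqrt{1+(\kappa_0-1)\sigma}},
\end{align*}
and the limit is finite. Together with \eqref{Pi}, this proves \eqref{BM1}, hence Proposition \ref{p:BM}.\qed

\section{Proof of Theorems \ref{t:bbm} and \ref{t:edge}}\label{s:bbm}

Let $\bP_\lambda$ be the law of the following system. One particle, the spine, follows a Brownian motion $B$ with drift $\lambda$. At rate $2$ it gives birth, at its position, to a particle that starts an independent BBM. The many-to-one formula (Chauvin and Rouault \cite{CR}) states that for a nonnegative functional $f$ of the system up to time $t$ and of a marked particle alive at time $t$,
\begin{equation}\label{m21}
\E\sum_uf(u)=\ee^t\,\mathbf E_0[f(\text{spine})].
\end{equation}

\subsection{Proof of Theorem \ref{t:bbm}}\label{ss:bbm}

Take $T=t$. Under $\bP_0$, the count $\NN(t,h)$ has the form studied in Section \ref{s:BM}. The spine gives the point $(0,0)$. A family born at time $t-r$ gives one point $(r,\Lambda)$ for each of its members at time $t$, where $\Lambda$ is the displacement from the birthplace of the family.

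The ages $r$ form a Poisson process of rate $2$. So (H1) follows from Lemma \ref{l:bbm} and Minkowski's inequality, for any $p$ strictly between $\max(1,\kappa_0-1)$ and $\kappa_0$. By the same lemma and \eqref{gauss2}, (H2) holds with $\mathsf M=\sum_uW^{(u)}\delta_u$. Here $u$ runs over a Poisson process of rate $2$ on $\R$, and the $W^{(u)}$ are independent copies of $W(\theta_0)$. By \eqref{m21} and \eqref{BM2},
$$
\p(\NN(t,h)\ge n)=\ee^t\,\mathbf E_0[\NN^{-1};\ B_t\ge h,\ \NN\ge n]\sim C'(\theta_0)\,F(t,h,n),
$$
where $C'(\theta_0)\in(0,\infty)$ depends only on $\theta_0$.

In particular, \eqref{moderate} holds with $C'$ in place of $C_{\rm BBM}$. To identify $C'$, take $x=\theta_0$ there, and let $y\to\infty$ through continuity points of the law of $W(\theta_0)$. If $t$ grows fast enough with $y$, Lemma \ref{l:bbm} shows that the probability in \eqref{moderate} is $\p(W(\theta_0)>y)+o(y^{-\kappa_0})$. So $C'=C_{\rm BBM}$.\qed

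\subsection{Proof of Theorem \ref{t:edge}}

\noindent{\it Lower bound on the probability.} Let $\varepsilon>0$. Take $s:=2\log(t/\log t)$ if $a=1$, and $s:=1/t$ if $a>1$. We require that the first particle does not split before time $s$, that it lies above $xt+t^{2/3}$ at that time, and that it has at least $(1+\varepsilon)\ee^{at}$ descendants at time $t$. The number of descendants is geometric with mean $\ee^{t-s}$, so this event has probability
$$
\exp\Big(-(1+o(1))\Big[\frac{x^2t^2}{2s}+(1+\varepsilon)\,\ee^{(a-1)t+s}\Big]\Big).
$$
Given this event and the genealogy, the expected fraction of particles below $xt$ at time $t$ tends to $0$. So $\NN(t,xt)\ge\ee^{at}$ with conditional probability tending to $1$. Now let $\varepsilon\to0$.

\medskip
\noindent{\it Upper bound on the probability.} For $a>1$, bound $\NN(t,xt)$ by the total population, which is geometric with mean $\ee^t$.

Let $a=1$. Take an integer $k\ge3$ and $\theta:=\sqrt{2/k}$. By Lemma \ref{l:bbm}, $c_p:=\E[W(\theta)^p]/p!$ is finite for integers $1\le p<k$, and $c_1=1$. Decomposing at the first split gives, for $2\le p<k$,
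$$
(p-1)\Big(1-\frac pk\Big)c_p=\sum_{j=1}^{p-1}c_j\,c_{p-j}.
$$
The products $P_p:=\prod_{j=2}^p(1-\frac jk)^{-1}$ satisfy $P_jP_{p-j}\le P_{p-1}$. By induction, $c_p\le P_p$. Hence $\E[W(\theta)^{k-1}]\le(k-1)k^{k-2}\le k^{k-1}$, and the same bound holds for $W_t(\theta)$. Since $\NN(t,xt)\le\ee^{t+t/k-\theta xt}W_t(\theta)$,
$$
\p(\NN(t,xt)\ge\ee^t)\le\big(k\,\ee^{t/k-xt\sqrt{2/k}}\big)^{k-1}.
$$
The choice $k=\lfloor x^2t^2/(8\log^2t)\rfloor$ completes the proof.\qed

\section{Application to discrete Gaussian free fields}\label{s:gff}

As in \cite{AHS}, let $\Phi$ be the GFF on $V_N:=\{1,\dots,N\}^2$, vanishing on the inner boundary $\partial V_N$. Its covariance $G_N$ is the Green function of simple random walk killed on $\partial V_N$. We work with
$$
X:=\sqrt\pi\,\Phi,\qquad G:=\pi G_N,\qquad t:=2\log N .
$$
Let $\rad_D(\xi)$ be the conformal radius of a domain $D$ seen from $\xi$; we omit $D$ when $D=(0,1)^2$. Let $\gamma_{\rm E}$ be Euler's constant.

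\begin{theorem}\label{t:gff}
Along any admissible sequence $(t,h,n)$ with $t=2\log N$,
$$
\p\big(\#\{y\in V_N:\ X(y)\ge h\}\ge n\big)\sim C_{\rm GFF}(\kappa_0)\,F(t,h,n),
$$
where
$$
C_{\rm GFF}(\kappa):=\frac{8\,\ee^{2\gamma_{\rm E}}}{\pi\,\Gamma(\kappa)}\Big(\frac{\pi\,\Gamma(1/\kappa)}{\Gamma(1-1/\kappa)}\Big)^{\kappa}\int_{(0,1)^2}\rad(\xi)^{2\kappa}\,\dd\xi .
$$
\end{theorem}

To compare with Theorem 4.1 of \cite{AHS}, let $\mathscr H_N(\eta):=\{y:\Phi(y)\ge2\sqrt{2/\pi}\,\eta\log N\}$. For $\eta>0$ and $(1-\eta^2)^+<a<1$, we obtain, with $\kappa=\eta^2/(1-a)^2$,
$$
\p(\#\mathscr H_N(\eta)\ge N^{2a})\sim\frac{C_{\rm GFF}(\kappa)}{\sqrt{8\pi(1-a)}}\Big(\frac{\kappa-1}{8\pi a}\Big)^{(\kappa-1)/2}\,\frac{N^{2-2\eta^2/(1-a)}}{(\log N)^{\kappa/2}} .
$$

We first collect the known results used in the proof. Let $\mathfrak a$ be $\pi$ times the potential kernel of the walk. Then (\cite{LL}, Sections 4.4 and 4.6)
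$$
\mathfrak a(y)=2\log|y|+c_0+O(|y|^{-2}),\qquad c_0:=2\gamma_{\rm E}+\log8,
$$
and $G(y,y')=\E_y[\mathfrak a(S-y')]-\mathfrak a(y-y')$, where $S$ is the point at which the walk hits the boundary. It follows that
\begin{align}
G(y,y')&\le t-2\log(1+|y-y'|)+C,\label{G1}\\
G(y,y')&=t+c_0+2\log\rad(\xi)-\mathfrak a(y-y')+o(1).\label{G2}
\end{align}
The first line holds for all $y,y'$, and the second when $y/N$ and $y'/N$ tend to $\xi\in(0,1)^2$.

For a log-correlated Gaussian field $Y$ in the plane, write $\mathscr M_Y(\dd\zeta)$ for the chaos measure $\ee^{\theta_0Y(\zeta)-\theta_0^2\E[Y(\zeta)^2]/2}\,\dd\zeta$. The next statement is contained in Theorem 2.1, Corollary 2.2 and Theorem 2.5 of Biskup and Louidor \cite{BL}. They prove that first moments converge as well, which fixes the constant.

\begin{fact}\label{f:BL}
Let $D=(-A,A)^2$ with $A$ an integer. Let $X^D$ be $\sqrt\pi$ times the GFF on the square $\{y\in\Z^2:\|y\|_\infty<AL\}$. If $L\to\infty$, $\rho=2\log L+c_0+o(1)$ and $z/\rho\to\theta_0\in(0,\sqrt2)$, then
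$$
\frac1{m(\rho,z)}\sum_y\delta_{(y/L,\;X^D(y)-z)}\to\ee^{-c_0}\,\rad_D(\zeta)^{\theta_0^2}\,\mathscr M_{Y^D}(\dd\zeta)\otimes\theta_0\ee^{-\theta_0s}\,\dd s
$$
in law, vaguely on $D\times(-\infty,\infty]$. Here $Y^D$ is the continuum GFF in $D$ with zero boundary values, whose covariance has singularity $-2\log|\zeta-\zeta'|$.
\end{fact}

Let $Y^\circ$ be the centred Gaussian field with covariance $2\log\frac{|\zeta|\vee|\zeta'|}{|\zeta-\zeta'|}$, independent of $\mathsf R$. The following is the formula of Kupiainen, Rhodes and Vargas \cite{KRV} for the Liouville reflection coefficient.

\begin{fact}\label{f:KRV}
For $\theta_0\in(0,\sqrt2)$,
$$
\E\Big[\Big(\int_{\R^2}\ee^{-\theta_0\mathsf R_{2\log|\zeta|}}\,\frac{\mathscr M_{Y^\circ}(\dd\zeta)}{|\zeta|^2}\Big)^{\kappa_0-1}\Big]
=\frac{\kappa_0}{\kappa_0-1}\;\frac1{\pi\,\Gamma(\kappa_0)}\Big(\frac{\pi\,\Gamma(1/\kappa_0)}{\Gamma(1-1/\kappa_0)}\Big)^{\kappa_0}.
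$$
\end{fact}

\noindent[The left side is $\bar R(\gamma)$ of \cite[Section 1.1]{RV}, with $\gamma=\sqrt2\,\theta_0$ and $|\zeta|=\ee^{-s}$. We simplified the value given there using $\Gamma(1+y)=y\,\Gamma(y)$.]

\subsection{A Brownian motion in the field}

Let $o=o(N)\in V_N$ satisfy $o/N\to\xi\in(0,1)^2$, and set
\begin{equation}\label{T}
T:=G(o,o)=t+c_0+2\log\rad(\xi)+o(1).
\end{equation}
The next lemma gives an exact lattice substitute for circle averages around $o$. It uses the metric graph, as in Lupu \cite{Lup}.

\begin{lemma}\label{l:radial}
One can construct, jointly with $X$, a Brownian motion $(B_s)_{0\le s\le T}$ such that $(X,B)$ is Gaussian and $\Cov(B_s,X(y))=s\wedge G(o,y)$.
\end{lemma}

\begin{proof}
Replace each edge of $V_N$ by a segment of length $1$. Consider the continuous functions on this graph that vanish at the vertices of $\partial V_N$ and have a square-integrable weak derivative. They form a Hilbert space for $\langle f,g\rangle:=\frac1{4\pi}\int f'g'$. Let $g_y$ be the linear interpolation of $G(y,\cdot)$. Summation by parts gives $\langle g_y,f\rangle=f(y)$.

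Since $(g_o\wedge s)'=g_o'\,{\bf 1}_{\{g_o<s\}}$ almost everywhere, we have for $0\le s\le s'\le T$,
$$
\langle g_o\wedge s,\,g_o\wedge s'\rangle=\langle g_o\wedge s,\,g_o\rangle=s .
$$
Let $\mathcal W$ be the isonormal process on this space, and take $X(y):=\mathcal W(g_y)$ and $B_s:=\mathcal W(g_o\wedge s)$.
\end{proof}

Put $r_y:=T-G(o,y)\in[0,T]$ and $\Lambda_y:=X(y)-B_{T-r_y}$. By the lemma, $X(o)=B_T$, the field $\Lambda$ is independent of $B$, and
$$
\Cov(\Lambda_y,\Lambda_{y'})=G(y,y')-T+r_y\vee r_{y'} .
$$
So $\NN:=\#\{y:X(y)\ge h\}$ has the form studied in Section \ref{s:BM}.

By \eqref{G1}, the set $\{y:r_y<k+1\}$ has diameter at most $C\ee^{k/2}$, and on this set the covariance of $\Lambda$ is at most $k-2\log(1+|y-y'|)+C$. Lemma \ref{l:gauss} therefore gives (H1).

\begin{lemma}\label{l:H2}
Assumption {\rm (H2)} holds, with $\mathsf M$ the image of $\ee^{-c_0}|\zeta|^{-2}\mathscr M_{Y^\circ}(\dd\zeta)$ under $\zeta\mapsto2\log|\zeta|$.
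\end{lemma}

\begin{proof}
Let $\rho$, $z$, $K$ and $\phi$ be as in (H2). Let $L:=\lfloor\ee^{(\rho-c_0)/2}\rfloor$, so that $L\to\infty$ and $L=o(N)$. Fix an integer $A>\ee^{K/2}$ and a constant $K'>\log(2A^2)$. Write $D:=(-A,A)^2$, $\zeta_y:=(y-o)/L$ and $D_L:=\{y:\zeta_y\in D\}$. By \eqref{G2}, uniformly on $D_L$,
\begin{equation}\label{local}
G(y,y')=T-\mathfrak a(y-y')+o(1).
\end{equation}
In particular, $r_y<\rho+K'$ on $D_L$ for large $N$, and $r_y-\rho=2\log|\zeta_y|+o(1)$ when $\zeta_y$ stays away from $0$. With $s_0:=T-\rho-K'$, define
$$
X'(y):=X(y)-B_{s_0},\qquad \beta_u:=B_{T-\rho-u}-B_{s_0},\qquad \eta:=\frac1{m(\rho,z)}\sum_{y\in D_L}\delta_{(\zeta_y,\;X'(y)-z)},
$$
where $|u|\le K'$.

The continuum counterparts are as follows. Let $(\beta^\infty_u)_{u\le K'}$ be centred Gaussian with covariance $K'-u\vee u'$, independent of $Y^\circ$. The field $Y(\zeta):=\beta^\infty_{2\log|\zeta|}+Y^\circ(\zeta)$ on $D$ has covariance $K'-2\log|\zeta-\zeta'|$. Let
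$$
\eta^\infty:=\ee^{-c_0+\theta_0^2K'/2}\,\mathscr M_Y(\dd\zeta)\otimes\theta_0\ee^{-\theta_0s}\,\dd s .
$$
We claim that $(\eta,\beta)\to(\eta^\infty,\beta^\infty)$ in law.

Consider $\eta$ first. Let $H$ be the harmonic extension to $D_L$ of the values of $X'$ on the inner boundary of $D_L$. By the Markov property, $X^D:=X'-H$ is a translate of the field in Fact \ref{f:BL}, and is independent of the boundary values of $X$. It is also uncorrelated with $B_{s_0}$, because $\Cov(B_{s_0},X(y))=s_0$ is constant on $D_L$. So $X^D$ and $H$ are independent.

By \eqref{local} and the formula for the Green function of $D_L$, the covariance of $H$ converges locally uniformly to the covariance of $Y$ minus that of $Y^D$. Since $H$ is harmonic, the discrete gradient estimate gives $\Var(H(y)-H(y'))\le C|\zeta_y-\zeta_{y'}|^2$ on compact subsets of $D$. Hence $H$ converges in law, locally uniformly, to a continuous Gaussian field $H^\infty$. This field has variance $K'-2\log\rad_D(\zeta)$, and $Y^D+H^\infty$ has the law of $Y$. Adding $H$ multiplies the limit in Fact \ref{f:BL} by $\ee^{\theta_0H^\infty}$. Therefore $\eta\to\eta^\infty$ in law.

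For the joint law we use Cameron--Martin shifts, in the spirit of Shamov \cite{Sha}. The law of $\beta$ does not depend on $N$, so the pair $(\eta,\beta)$ is tight. Let $Z=\sum_j\lambda_j\beta_{u_j}$ be a finite linear combination, and $Z^\infty$ its counterpart. Weighting by $\ee^{Z-\Var(Z)/2}$ shifts $X'(y)$ by
$$
\sum_j\lambda_j\big(K'-u_j\vee(r_y-\rho)\big)=g(\zeta_y)+o(1),\qquad g(\zeta):=\sum_j\lambda_j(K'-u_j\vee2\log|\zeta|),
$$
uniformly on $D_L$. The corresponding weight in the continuum shifts $Y$ by $g$. So for bounded continuous $f$,
$$
\E[f(\eta)\,\ee^{Z-\Var(Z)/2}]\to\E[f(\ee^{\theta_0g}\eta^\infty)]=\E[f(\eta^\infty)\,\ee^{Z^\infty-\Var(Z)/2}].
$$
The weights are uniformly integrable. By uniqueness of Laplace transforms, every subsequential limit of $(\eta,\beta)$ has the law of $(\eta^\infty,\beta^\infty)$. This proves the claim.

Finally, $\Lambda_y=X'(y)-\beta_{r_y-\rho}$. Write $u=2\log|\zeta|$. The boundary of the set $\{(\zeta,s):|u|\le K,\ s\ge\beta_u^\infty+\phi(u)\}$ has no $\eta^\infty$-mass. So the ratio in (H2) converges in law to the mass of this set, which is
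$$
\ee^{-c_0}\int_{|u|\le K}\ee^{\theta_0^2K'/2-\theta_0\beta^\infty_u-\theta_0\phi(u)}\mathscr M_Y(\dd\zeta)
=\ee^{-c_0}\int_{|u|\le K}\ee^{\theta_0(Q_0u-\phi(u))}\,\frac{\mathscr M_{Y^\circ}(\dd\zeta)}{|\zeta|^2}.
$$
Here we used $\mathscr M_Y=\ee^{\theta_0\beta_u^\infty-\theta_0^2(K'-u)/2}\mathscr M_{Y^\circ}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:gff}}

Write $F=F(t,h,n)$, and let $c_*$ be the factor in front of the integral in $C_{\rm GFF}(\kappa_0)$. By Lemma \ref{l:H2} and Fact \ref{f:KRV}, and since $\ee^{c_0}=8\ee^{2\gamma_{\rm E}}$, we have $\frac{\kappa_0-1}{\kappa_0}\E[\mathsf I^{\kappa_0-1}]=c_*\,\ee^{-\kappa_0c_0}$. So Proposition \ref{p:BM}, \eqref{shift} and \eqref{T} give
\begin{align}
\E[\NN^{-1};\ X(o)\ge h,\ \NN\ge n]&\sim c_*\,\rad(o/N)^{2\kappa_0}\,N^{-2}F,\label{pt1}\\
\p(X(o)\ge h,\ \NN\ge n)&\le C\,n\,N^{-2}F.\label{pt2}
\end{align}
Let $\delta>0$, and let $V^\delta$ be the set of points at distance at least $\delta N$ from $\partial V_N$. By taking subsequences, we see that both estimates are uniform in $o\in V^\delta$.

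Write $\NN=\NN_1+\NN_2$, where $\NN_1$ counts the points in $V^\delta$. Summing \eqref{pt1} over $V^\delta$, we get
\begin{equation}\label{bulk}
\lim_{\delta\to0}\lim_{N\to\infty}F^{-1}\,\E[\NN_1/\NN;\ \NN\ge n]=C_{\rm GFF}(\kappa_0).
\end{equation}
This proves the lower bound.

For the upper bound, let $\varepsilon\in(0,1)$. Then
\begin{equation}\label{split}
(1-\varepsilon)\,\p(\NN\ge n)\le\E[\NN_1/\NN;\ \NN\ge n]+\p(\NN_2\ge\varepsilon n).
\end{equation}
We bound the last term by the comparison argument of \cite[Lemma 4.2]{AHS}. Let $\widehat X$ be the field in the concentric square of side $3N$, and $\widehat\NN$ the size of its whole level set. On $V_N$, the field $\widehat X$ is the sum of $X$ and an independent symmetric field. Given $X$, with probability at least $\frac12$ this added field is nonnegative on at least half of the points counted by $\NN_2$. Hence
$$
\p(\NN_2\ge\varepsilon n)\le\frac4{\varepsilon n}\sum_{o\in V_N\setminus V^\delta}\p\big(\widehat X(o)\ge h,\ \widehat\NN\ge\varepsilon n/2\big)\le C_\varepsilon\,\delta\,F
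$$
for large $N$. The last step is \eqref{pt2} in the larger square, whose boundary is far from all of $V_N$; so $C_\varepsilon$ does not depend on $\delta$. Insert this bound and \eqref{bulk} into \eqref{split}. Let $\delta\to0$, and then $\varepsilon\to0$.\qed

\begin{remark}
Condition on $\NN\ge n$ and pick a uniform point $o$ of the level set. Summing \eqref{pt1} over a rectangle, with $yn$ in place of $n$, shows that $(o/N,\NN/n)$ converges in law to an independent pair. The first coordinate has density proportional to $\rad(\xi)^{2\kappa_0}$. The second has tail $y^{-\kappa_0}$, $y\ge1$.
\end{remark}

\section{Application to the $N$-BBM}\label{s:N}

We prove Theorem \ref{t:N}. Fix $x>\sqrt2$ and write $\varepsilon_N:=(N\sqrt{\log N})^{-\psi(x)}$. We realize the $N$-BBM as a subsystem of the BBM, breaking ties at random. Under $\bP_\lambda$, let $\tau$ be the time at which the spine is removed. The $N$-BBM has at most $N$ particles, so \eqref{m21} and Girsanov's theorem give
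\begin{equation}\label{Nspine}
\frac{\ee^t}N\,\bP_0(B_t\ge xt,\ \tau>t)\le\p(X^{(N)}_{\max}(t)\ge xt)\le\ee^{-\psi(x)t}\,\bP_x(\tau>t).
\end{equation}

\subsection{Upper bound}

Let $\lambda:=x-1/\log N$. Let $\mathscr S_s$ be the number of BBM particles at or above the spine at time $s$, the spine included. We first show that
\begin{equation}\label{ahead}
\sup_{s\ge0}\bP_\lambda(\mathscr S_s\ge N/2)\le C\varepsilon_N .
\end{equation}
Take any sequence $s=s(N)$, and put $n:=N/2$ and $h:=\lambda T$. Under $\bP_0(\,\cdot\mid B_T\ge h)$, as $T\to\infty$ with $N$ fixed, the increments of the spine on $[T-s,T]$ converge in total variation to those of a Brownian motion with drift $\lambda$. This follows from \eqref{gauss2} and Scheff\'e's lemma. Moreover, a particle above the spine at time $T$ is above $h$. So if $T=T(N)$ grows fast enough,
$$
\bP_\lambda(\mathscr S_s\ge n)\le\varepsilon_N+\bP_0(\NN(T,h)\ge n\mid B_T\ge h),
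$$
and $(T,h,n)$ is admissible with $a=0$. By \eqref{BM1}, applied as in Section \ref{ss:bbm}, the last probability is at most
$$
C\,\frac{n\,F(T,h,n)}{m(T,h)}\le C\,(n\sqrt{\log n})^{1-\lambda^2/2}\le C\varepsilon_N .
$$
This proves \eqref{ahead}.

Let $A_k:=\{\mathscr S_s\le N\text{ for all }s\in[k-1,k]\}$. On $A_k^c$, stop at the first time in $[k-1,k]$ at which $N$ other particles are at or above the spine, and follow one line of descent from each. With probability at least $\frac12$, at least half of these lines have nonnegative displacement at time $k$. Independently, the spine has nonpositive displacement with probability at least $c$. So \eqref{ahead} gives $\bP_\lambda(A_k^c)\le C\varepsilon_N$.

Given $B$, each $A_k$ is a decreasing event for the Poisson process of families born from the spine. By Harris's inequality \cite[Theorem 20.4]{LP}, $\bP_\lambda(\bigcap_{k\le t}A_k\mid B)\ge\prod_{k\le t}\bP_\lambda(A_k\mid B)$. Each factor increases when a nondecreasing function is added to $B$. Such functionals are positively correlated: condition on the increments of $B$ along a dyadic grid, apply Harris's inequality, and refine the grid. So for integer $t$, the event $E_t:=\bigcap_{k\le t}A_k$ satisfies
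$$
\bP_\lambda(E_t)\ge\ee^{-C\varepsilon_Nt},\qquad E_t\subset\{\tau>t\}.
$$

The function $g(y):=\bP_\lambda(E_t\mid B_t=y)$ is nondecreasing and does not depend on the drift. Hence $\bP_\lambda(E_t)\le g(xt)+\ee^{-t/(2\log^2N)}$. For $N$ large and $t\to\infty$, this gives $g(xt)\ge\frac12\ee^{-C\varepsilon_Nt}$. The left side of \eqref{Nspine} is at least $m(t,xt)\,g(xt)/N$. Thus $\psi_N(x)\le\psi(x)+C\varepsilon_N$.\qed

\subsection{Lower bound}

We show that the spine is removed at rate at least $c\varepsilon_N$. This happens when it slows down for a time of order $\log N$ and is overtaken by its own offspring. In this subsection,
$$
\theta:=\frac2x,\qquad\mu:=\frac{x-\theta}2,\qquad b:=\frac{\log(N\sqrt{\log N})}\theta,\qquad r_*:=\frac b\mu,\qquad q(r):=(\theta+\mu)r-b .
$$
Then $\ee^{-2\mu b}=\varepsilon_N$, $\theta(\theta+\mu)=1+\theta^2/2$, and $q(r)=\theta r+\mu(r-r_*)$.

\begin{lemma}\label{l:fill}
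There is $\delta>0$ such that the following holds for large $N$ and $|r-r_*|\le2\sqrt{r_*}$. With probability at least $\delta$, an $(N-1)$-BBM started from one particle at $0$ has at least $\delta N$ particles above $q(r)$ at time $r$.
\end{lemma}

\begin{proof}
Let $A$ be a large constant, and $\ell(s):=q(r)+A-(\theta+\frac\mu2)(r-s)$. Let $E$ be the event that at every time $s\le r$, the BBM has fewer than $N$ particles at or above $\ell(s)$. On $E$, a particle whose path stays above $\ell$ is never removed.

Let $s\in\{r,r-1,\dots\}$ be positive. Suppose that $N$ particles are at or above $\ell(s-1)$ at some time in $[(s-1)^+,s]$. Then $\NN(s,\ell(s-1))\ge N/2$ with conditional probability at least $\frac12$. By \eqref{gauss1},
$$
\p(E^c)\le\frac4N\sum_sm(s,\ell(s-1))\le C\sum_s\Big(\frac{\log N}{1+s}\Big)^{1/2}\ee^{-\theta A-\theta\mu(r-s)/2}\le C\ee^{-\theta A}.
$$

Let $z:=q(r)+2A$. By \eqref{gauss2}, $m(r,z)\ge c_AN$. By Lemma \ref{l:bbm}, for large $N$,
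$$
\p\big(\NN(r,z)\ge\tfrac12m(r,z)\big)\ge c_1:=\tfrac12\,\p(W(\theta)>\tfrac12)>0 .
$$
Since $\ell(0)\sim-\mu r/2$, a Brownian bridge of length $r$ from $0$ to a point above $z$ touches $\ell$ with probability at most $\ee^{2\ell(0)A/r}\le\ee^{-\mu A/2}$. So the probability that more than $\frac14m(r,z)$ of the particles above $z$ have touched $\ell$ is at most $4\ee^{-\mu A/2}$. It remains to choose $A$ with $C\ee^{-\theta A}+4\ee^{-\mu A/2}<c_1/2$.
\end{proof}

Fix $t_0$ such that $\ee^{t_0}\,\bP_0(\min_{[0,t_0]}B>-1)\ge2/\delta$. Let $\mathcal P$ be the set of integer pairs $(j,k)$ with $1\le j\le r_*$ and $|k-j-r_*|\le\sqrt{r_*}$. For such a pair, let
$$
E_{j,k}:=\Big\{B_k-B_j\le q(k-j)-2,\quad\min_{[j-1,j]}B\ge B_j-\tfrac12,\quad\max_{[k,k+t_0]}B\le B_k+\tfrac12\Big\}.
$$

\begin{lemma}\label{l:scan}
For large $N$, we have $\bP_x(\bigcup_{\mathcal P}E_{j,k})\ge c\,r_*\varepsilon_N$.
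\end{lemma}

\begin{proof}
The three conditions in $E_{j,k}$ are independent, and the last two have fixed positive probabilities. With $r=k-j$, the first says that a standard Gaussian variable exceeds $y_r:=(\mu r+b+2)/\sqrt r$. We have
$$
y_r^2=4\mu(b+2)+\frac{(\mu r-b-2)^2}r=4\mu b+O(1).
$$
So $\bP_x(E_{j,k})$ is of order $\varepsilon_N/\sqrt{r_*}$, and $Z:=\sum_{\mathcal P}{\bf 1}_{E_{j,k}}$ has mean of order $r_*\varepsilon_N$.

For two pairs, the correlation $\varrho$ of the Gaussian variables is the length of $[j,k]\cap[j',k']$ divided by $\sqrt{(k-j)(k'-j')}$. Thus $1-\varrho\ge c(|j-j'|+|k-k'|)/r_*$. Let $y:=\min_ry_r$. On $E_{j,k}\cap E_{j',k'}$, the sum of the two variables is at least $2y$. Therefore
$$
\bP_x(E_{j,k}\cap E_{j',k'})\le\frac Cy\,\ee^{-y^2/(1+\varrho)}\le\frac Cy\,\ee^{-y^2/2-(1-\varrho)y^2/4}\le C\,\bP_x(E_{j,k})\,\ee^{-c(|j-j'|+|k-k'|)}.
$$
Hence $\mathbf E_xZ^2\le C\,\mathbf E_xZ$, and the lemma follows from the Cauchy--Schwarz inequality.
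\end{proof}

Now start from any configuration of at most $N$ particles that includes the spine. Condition on the path of the spine and on the times at which it gives birth. Until time $\tau$, the other particles form an $(N-1)$-BBM with immigration, the immigrants being the children of the spine. Call this process $\mathscr Y$, and continue it after $\tau$ by the same rule.

By Lemma \ref{l:scan}, with probability at least $c\,r_*\varepsilon_N$ there is a pair $(j,k)\in\mathcal P$ such that $E_{j,k}$ occurs and the spine gives birth at some time $j'\in[j-1,j]$. Just after time $j'$, the process $\mathscr Y$ has a particle at or above $B_{j'}$.

We use the standard monotone coupling (B\'erard and Gou\'er\'e \cite{BG}; Maillard \cite{Mai}). From time $j'$ on, $\mathscr Y$ can be coupled with an $(N-1)$-BBM started from one particle at $B_{j'}$, so that $\mathscr Y$ always has at least as many particles above every level. To do so, match the particles by rank after each event, and give matched particles the same increments and branching clocks. Neither immigration nor selection destroys the order.

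By Lemma \ref{l:fill}, with conditional probability at least $\delta$, the process $\mathscr Y$ has at time $k$ at least $\delta N$ particles above
$$
B_{j'}+q(k-j')\ge B_j-\tfrac12+q(k-j)\ge B_k+\tfrac32 .
$$
Suppose that this happens and that $\tau>k$. Consider the BBM descendants of these particles at time $k+t_0$ whose paths stay above $B_k+\frac12$ during $[k,k+t_0]$. None of them can be removed before the spine is. By the choice of $t_0$ and the law of large numbers, there are more than $N$ of them with probability tending to $1$. In that case $\tau\le k+t_0\le3r_*$.

We have shown that $\tau\le3r_*$ with probability at least $c\,r_*\varepsilon_N$, whatever the initial configuration. By the Markov property, $\bP_x(\tau>3ir_*)\le(1-c\,r_*\varepsilon_N)^i$ for all integers $i\ge1$. By \eqref{Nspine}, $\psi_N(x)\ge\psi(x)+c\,\varepsilon_N/3$. This completes the proof of Theorem \ref{t:N}.\qed

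\begin{thebibliography}{99}\small

\bibitem{AHS} A\"{\i}d\'ekon, E., Hu, Y. and Shi, Z. (2019). Large deviations for level sets of branching Brownian motion and Gaussian free fields. {\it J. Math. Sci.} {\bf 238}. arXiv:1710.00348.

\bibitem{BG} B\'erard, J. and Gou\'er\'e, J.-B. (2010). Brunet--Derrida behavior of branching-selection particle systems on the line. {\it Comm. Math. Phys.} {\bf 298}.

\bibitem{Big} Biggins, J.D. (1979). Growth rates in the branching random walk. {\it Z. Wahrsch. Verw. Gebiete} {\bf 48}.

\bibitem{BL} Biskup, M. and Louidor, O. (2019). On intermediate level sets of two-dimensional discrete Gaussian free field. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 55}. arXiv:1612.01424.

\bibitem{BZ} Bramson, M. and Zeitouni, O. (2012). Tightness of the recentered maximum of the two-dimensional discrete Gaussian free field. {\it Comm. Pure Appl. Math.} {\bf 65}.

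\bibitem{CR} Chauvin, B. and Rouault, A. (1988). KPP equation and supercritical branching Brownian motion in the subcritical speed area. Application to spatial trees. {\it Probab. Theory Related Fields} {\bf 80}.

\bibitem{CM} Chen, X. and Ma, H. (2024). Branching Brownian motion conditioned on large level sets. arXiv:2409.16104.

\bibitem{DS} Derrida, B. and Shi, Z. (2016). Large deviations for the branching Brownian motion in presence of selection or coalescence. {\it J. Stat. Phys.} {\bf 163}. arXiv:1601.04652.

\bibitem{GKS} Glenz, C., Kistler, N. and Schmidt, M.A. (2018). High points of branching Brownian motion and McKean's martingale in the Bovier--Hartung extremal process. {\it Electron. Commun. Probab.} {\bf 23}.

\bibitem{Kah} Kahane, J.-P. (1986). Une in\'egalit\'e du type de Slepian et Gordon sur les processus gaussiens. {\it Israel J. Math.} {\bf 55}.

\bibitem{KRV} Kupiainen, A., Rhodes, R. and Vargas, V. (2020). Integrability of Liouville theory: proof of the DOZZ formula. {\it Ann. of Math.} {\bf 191}.

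\bibitem{LP} Last, G. and Penrose, M. (2017). {\it Lectures on the Poisson Process.} Cambridge University Press.

\bibitem{LL} Lawler, G.F. and Limic, V. (2010). {\it Random Walk: A Modern Introduction.} Cambridge University Press.

\bibitem{Liu} Liu, Q. (2000). On generalized multiplicative cascades. {\it Stochastic Process. Appl.} {\bf 86}.

\bibitem{Lup} Lupu, T. (2016). From loop clusters and random interlacements to the free field. {\it Ann. Probab.} {\bf 44}.

\bibitem{Mai} Maillard, P. (2016). Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. {\it Probab. Theory Related Fields} {\bf 166}.

\bibitem{PY} Pitman, J. and Yor, M. (1996). Decomposition at the maximum for excursions and bridges of one-dimensional diffusions. In {\it It\^o's Stochastic Calculus and Probability Theory.} Springer.

\bibitem{RV} Rhodes, R. and Vargas, V. (2019). The tail expansion of Gaussian multiplicative chaos and the Liouville reflection coefficient. {\it Ann. Probab.} {\bf 47}. arXiv:1710.02096.

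\bibitem{RP} Rogers, L.C.G. and Pitman, J. (1981). Markov functions. {\it Ann. Probab.} {\bf 9}.

\bibitem{Sha} Shamov, A. (2016). On Gaussian multiplicative chaos. {\it J. Funct. Anal.} {\bf 270}.

\bibitem{Wil} Williams, D. (1974). Path decomposition and continuity of local time for one-dimensional diffusions, I. {\it Proc. London Math. Soc.} {\bf 28}.

\end{thebibliography}

\end{document}
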